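\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hs}{\mathcal{H}_0}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\hg}{\hat\gamma}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Definition}[thm]{Definition}

\begin{document}
\title[Lieb-Schultz-Mattis for even cross-sections]
{A Lieb-Schultz-Mattis Theorem for Even Cross-Sections in Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The multi-dimensional Lieb-Schultz-Mattis theorem of Hastings and of
Nachtergaele and Sims needs a continuous symmetry and an odd number of
half-integer spins in each cross-section. We prove a bound on the low-lying
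spectrum that needs neither. For half-integer spins on any three-dimensional
torus with $N$ sites and shortest side $L$, invariance under translations and
$\pi$-rotations forces an excited level with
$E_k-E_0\leq C(1+\log k)(\log N)L^{-1/8}$. For almost all side lengths, a
similar bound holds in every dimension, for every non-trivial projective on-site
symmetry, including time reversal, and for every fractional filling. In
particular, a unique gapped ground state with a quasi-particle density of states
is impossible. The proof shows that non-degeneracy of the ground state descends
from a torus to its quotients.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Introduction}
A translation invariant magnet with half-integer spin per unit cell is not
expected to have a unique ground state with a gap. For chains this goes back to
Lieb, Schultz, and Mattis \cite{LSM} and to Affleck and Lieb \cite{AL}.
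Oshikawa \cite{Osh} proposed flux insertion as the mechanism in higher
dimensions. Hastings \cite{H04} obtained the bound $C(\log L)/L$ on the gap,
and Nachtergaele and Sims \cite{NS} made it a theorem. It has since been
understood as an instance of a many-body index \cite{BBDF}.

These results have two restrictions that the expected statement does not have.
The first is that each cross-section must carry half-integer total spin. This
excludes every torus whose sides are all even, and hence every bipartite
hypercubic torus in two or more dimensions. It is a limitation of the method:
when the cross-section is even, inserting a flux quantum does not change the
momentum, and the trial state need not be orthogonal to the ground state.
Hastings conjectured at the end of \cite{H04} that his bound survives for even
widths comparable to the length. The second restriction is that the symmetry
must be continuous. For chains it was removed by Ogata, Tachikawa, and Tasaki
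\cite{OT,OTT}, but their method keeps the cross-section fixed as the length
diverges. See \cite{Tas} for a review.

There are good physical arguments that both restrictions are unnecessary.
Watanabe, Po, Vishwanath, and Zaletel \cite{WPVZ}, and Yao and Oshikawa
\cite{YO1,YO2}, move the system to another geometry, or twist its boundary
conditions, until a degeneracy becomes evident. The unproved step is that a
unique gapped ground state survives such a change. The argument closest to ours
is that of \cite{YO2}, which supports this step by a formal transfer matrix
calculation, starting from assumed asymptotics of the low-temperature partition
function. The step cannot be taken for granted. There are gapped models whose
ground state is unique on some large tori and degenerate on others \cite{WCF}.

In this paper we show that, after a modification of the interaction which
preserves its symmetries, one can pass from a torus to a \emph{quotient} of it.
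This gives Lieb-Schultz-Mattis theorems for even cross-sections and for discrete
symmetries in arbitrary dimension. The hypotheses concern one Hamiltonian on one
finite torus.

We should say at once what is not proved. We bound the smallest of the ratios
$(E_k-E_0)/(1+\log k)$, and not the gap $E_1-E_0$ itself. To obtain a bound on
the gap one must exclude a stretched exponential number of states at bounded
energy. That is a weaker requirement than the density of states condition of
\cite{H07}, but it is a requirement, and Hastings' conjecture in its literal
form is not settled here.

\subsection{Setup and main results}
Let $\Lambda=\Z_{L_1}\times\dots\times\Z_{L_d}$, with $N=|\Lambda|\geq 2$ and
$L=\min_j L_j$. We use the $\ell^\infty$ distance on $\Lambda$ and write
$B_x(r)$ for the closed ball of radius $r$ about $x$. Each site stands for a
unit cell and carries a copy of a finite-dimensional Hilbert space $\hs$, with
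$\dim\hs\geq2$. For an operator $u$ on $\hs$ we write
$u_S=\bigotimes_{x\in S}u_x$. The Hamiltonian is
\begin{equation}
H=\sum_{x\in\Lambda}\Phi_x ,
\end{equation}
where $\Phi_x$ is the translate by $x$ of a self-adjoint operator $\Phi_0$
supported in $B_0(R)$, with $\|\Phi_0\|\leq1$. Both $\Phi_0$ and $\hs$ may depend
on $\Lambda$. Constants denoted by $C$, $c$, $C_0,C_1,\dots$ depend only on $d$
and $R$.

Let $E_0\leq E_1\leq\dots$ be the eigenvalues of $H$, with multiplicity, and
define
\begin{equation}
\hg=\min_{k\geq1}\frac{E_k-E_0}{1+\log k}\, .
\end{equation}
If the ground state is degenerate then $\hg=0$. When we bound $\hg$ we may
therefore assume that it is unique. We consider two kinds of symmetry.

\medskip
\noindent
{\em Condition A:} There is a set of unitary or antiunitary operators $u$ on
$\hs$ such that each $u_\Lambda$ commutes with $\Phi_0$. We call a positive
integer $n$ \emph{admissible} if $\hs^{\otimes n}$ contains a line that is
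invariant under all the $u^{\otimes n}$.

\medskip
\noindent
{\em Condition B:} There is a self-adjoint operator $Q$ on $\hs$, with integer
spectrum and $\|Q\|\leq N$, such that $\sum_xQ_x$ commutes with $\Phi_0$. Let
$\nu$ be the expectation of $Q_0$ in the ground state. We call $n$
\emph{admissible} if $n\nu\in\Z$.

\medskip
If the $u$ form a projective representation whose cohomology class has order
$o$, then only multiples of $o$ are admissible. Half-integer spins give two
cases of Condition A in which no odd $n$ is admissible.

\medskip
\noindent
{\em Condition A1 ($\pi$-rotations):} The set contains unitaries $X$ and $Z$
with $X^2=Z^2=1$ and $XZ=-ZX$.

\medskip
\noindent
{\em Condition A2 (time reversal):} The set contains an antiunitary operator
whose square is $-1$.

\medskip
Our first result places no condition on the side lengths.

\begin{thm}\label{thm:three}
Let $d\leq3$ and assume Condition A1. Then, on every torus,
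\begin{equation}\label{eq:three}
\hg\leq C\,\frac{\log N}{L^{1/(2d+2)}}\, .
\end{equation}
\end{thm}

The second holds in every dimension and for every symmetry.

\begin{thm}\label{thm:main}
Assume Condition A or B. For each $j$ let $m_j$ be a divisor of $L_j$, and
suppose that $n=m_1\cdots m_d$ is not admissible. Then, with $p=N/n$ and
$m=\min_jm_j$,
\begin{equation}\label{eq:main}
\hg\leq C\,(\log N)\Big(\frac pm\Big)^{1/(2d+2)} .
\end{equation}
\end{thm}

For half-integer spins one takes $m_j$ to be the odd part of $L_j$. On a cubic
torus with $L\equiv2 \pmod 4$ this gives (\ref{eq:three}) in all dimensions. More
generally, the right side of (\ref{eq:main}) tends to zero along the cubic tori
for which the largest power of $2$ dividing $L$ is at most $\log L$. These $L$
have density one among the even integers.

A bound on $\hg$ has two immediate consequences. Let $k$ attain the minimum and
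put $E=E_k-E_0$. First, if $\beta\hg\leq1$, then
$ke^{-\beta E}\geq e^{-\beta\hg}$, so that
\begin{equation}\label{eq:entropy}
\Tr e^{-\beta(H-E_0)}\geq2-\beta\hg .
\end{equation}
Thus the ground state has Gibbs weight at most $1/2+o(1)$ down to temperatures
that vanish as a power of $L$. Second, suppose that
\begin{equation}\label{eq:dos}
\#\{i:E_i-E_0\leq t\}\leq e^{\zeta(1+t)}\quad\mbox{for all }t\geq0 .
\end{equation}
Then $E\leq\hg(1+\zeta+\zeta E)$, and hence
\begin{equation}\label{eq:gap}
E_1-E_0\leq2(1+\zeta)\hg\quad\mbox{whenever }\zeta\hg\leq1/2 .
\end{equation}
A gas of massive quasi-particles satisfies (\ref{eq:dos}) with
$\zeta=O(\log N)$, and so does every uniformly gapped system that obeys the
condition of \cite{H07}. On cubic three-dimensional tori, (\ref{eq:three})
excludes a unique, uniformly gapped ground state even if $\zeta=L^{1/9}$.

The method also constrains topological degeneracy. Put $\kappa=70\cdot4^d$.

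\medskip
\noindent
{\em Condition G$(q,g)$:} Here $1\leq q\leq N$ and $0<g\leq1$. The projection
$P$ onto the first $q$ eigenvectors of $H$ satisfies
\begin{equation}\label{eq:G1}
\|P\Phi_xP-\omega P\|\leq N^{-\kappa-1}
\end{equation}
for some $\omega\in\R$ and all $x\in\Lambda$, and
\begin{equation}\label{eq:G2}
E_k-E_0\geq g\big(1+\log(k-q+1)\big)\quad\mbox{for all }k\geq q .
\end{equation}

\medskip
Inequality (\ref{eq:G1}) says that the local energy does not distinguish the $q$
lowest states, as in a topologically ordered phase. If $0<g\leq\min(\hg,1)$,
then G$(1,g)$ holds, because a unique ground state is translation invariant.

\begin{thm}\label{thm:even}
Let $d$ be arbitrary, assume Condition A1 or A2, and suppose that no $L_j$ is
divisible by $4$. If G$(q,g)$ holds with $g\geq C(\log N)L^{-1/(2d+2)}$, then
$q$ is even.
\end{thm}

\subsection{Structure of the proof}\label{sec:structure}
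We do not construct a variational state. Instead, we assume that $\hg$ is large
and produce a symmetric Hamiltonian with a non-degenerate ground state on a
torus where none can exist.

Several tori will appear, all of them quotients of the original one. The letter
$N$ always denotes the volume of the original torus. A \emph{family of range
$r$} on a torus, where $r\geq1$ is an integer, is a collection of operators
$0\leq h_x\leq1$, one for each site, with $h_x$ supported in $B_x(r)$. We write
$h=\sum_xh_x$ and denote the eigenvalues of $h$ by
$\lambda_0\leq\lambda_1\leq\cdots$. Let $U$ be a translation by $v$ composed
with a tensor product of one-site unitaries, or of one-site antiunitaries. We
call $U$ a \emph{symmetry} of the family if $Uh_xU^{-1}=h_{x+v}$ for all $x$.

\begin{Definition}
Let $0\leq q\leq N$, $1\leq\beta\leq N$, and $0<\epsilon\leq N^{-10}$. A family
is \emph{$(q,\beta,\epsilon)$-isolated} if
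\begin{equation}
\lambda_k\leq\epsilon\ \mbox{ for }k<q,\qquad
\sum_{k\geq q}e^{-\beta\lambda_k}\leq\epsilon .
\end{equation}
\end{Definition}

For such a family, $\lambda_k\geq\beta^{-1}\log(1/\epsilon)>\epsilon$ when
$k\geq q$. The projection $P_h$ onto the first $q$ eigenvectors is therefore a
spectral projection of $h$, and it commutes with every symmetry.

The first step, carried out in Section~\ref{sec:aux}, replaces $H$ by an
isolated family.

\begin{prop}\label{prop:family}
There is a constant $C_1$ with the following property. If G$(q,g)$ holds and
$r=\lceil C_1g^{-1}\log N\rceil\leq N$, then there is a
$(q,r,N^{-\kappa})$-isolated family of range $r$ on $\Lambda$. Its symmetries
include the translations and every $u_\Lambda$ that commutes with $\Phi_0$. If
$q=1$, the ground states of $h$ and $H$ are not orthogonal.
\end{prop}

Now consider a family of range $r$ on a torus $\Lambda$ with $L_j=pm$, where
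$m>2r$. Suppose that the translation $T$ by $m\ev_j$ is a symmetry. Let
$\Lambda'$ be the torus obtained on replacing $L_j$ by $m$, and let
$\pi:\Lambda\to\Lambda'$ be the projection. It maps $B_x(r)$ bijectively onto
$B_{\pi x}(r)$, and so carries $h_x$ to an operator $h'_{\pi x}$ that does not
depend on the choice of $x$ in its fiber. We call $h'$ the \emph{quotient
family}. A symmetry of $h$ whose one-site factors are periodic under $m\ev_j$
induces a symmetry of $h'$.

The second step is the heart of the paper.

\begin{thm}[Descent]\label{thm:descent}
In this situation, let the family $h$ be $(q,\beta,\epsilon)$-isolated with
$\epsilon\leq N^{-60}$, and suppose that
\begin{equation}\label{eq:size}
m\geq C_2\,\beta\,r^{2d+1},\qquad C_2=2\cdot10^4\cdot25^d .
\end{equation}
Then $h'$ is $(q',\beta',\epsilon')$-isolated, where $\beta'\leq8p\beta$,
$\epsilon'=N^5\epsilon^{1/4}$, and
\begin{equation}\label{eq:qprime}
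|q'-\Tr TP_h|\leq\epsilon' .
\end{equation}
If $p=2$, then $q'\equiv q\pmod2$. If $q=1$, then $q'=1$, and the normalized
ground states $\Omega$ of $h$ and $\Omega'$ of $h'$ satisfy
\begin{equation}\label{eq:obs}
|\langle\Omega',O_{\pi y}\Omega'\rangle-\langle\Omega,O_y\Omega\rangle|
\leq\epsilon'\|O\|
\end{equation}
for every $y\in\Lambda$ and every operator $O$ on $\hs$.
\end{thm}

The idea is to write a partition function on $\Lambda'$ as a network of local
gates on a space-time torus, and to cut this torus along slanted slices. A slice
that winds $p$ times around space and once around time is a copy of $\Lambda$.
The same network is therefore a trace on $\Lambda$ with $T$ inserted. This is a
lattice analogue of a modular transformation. Modular transformations are a
familiar tool in the field theory of these anomalies; see, e.g., \cite{CS}. To
use the identity we have to control, in trace norm, a product of gates in a
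distorted order. The operator inequality that does this, and some other
technical results, are collected in Section~\ref{sec:tools}.

Theorem~\ref{thm:three} needs one more idea and is proved in
Section~\ref{sec:twist}. The other two theorems follow directly.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\hg\leq E_1-E_0\leq C_0:=2(2R+1)^d$, by \cite[(1.1)]{NS}. Suppose that
(\ref{eq:main}) fails and put $g=\hg/C_0$. Then G$(1,g)$ holds. If $C$ is large
enough, the range $r$ in Proposition~\ref{prop:family} satisfies
\begin{equation}\label{eq:room}
m\geq8^dC_2\,p\,r^{2d+2},
\end{equation}
and in particular $r\leq N$. Apply Theorem~\ref{thm:descent} in each direction
with $m_j<L_j$, one after the other. After $i\leq d$ steps we have
$\beta\leq8^ipr$ and $\epsilon\leq N^{7-\kappa/4^i}\leq N^{-63}$, so every step
is allowed. We arrive at a family on a torus with $n$ sites whose ground state
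is non-degenerate.

Under Condition A this ground state spans an invariant line, so $n$ is
admissible. Under Condition B it is an eigenvector of the total charge, with an
integer eigenvalue. On the original torus, the ground states of $H$ and $h$ are
non-orthogonal eigenvectors of the total charge, and both are translation
invariant. Hence both have charge $\nu$ at every site. By (\ref{eq:obs}), $n\nu$
is within $dnN^{-62}<1/N$ of an integer. Since $N\nu\in\Z$, it is an integer, and
again $n$ is admissible. In both cases we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $m_j$ be the odd part of $L_j$. Then $p\leq2^d$ and $m\geq L/2$, so
(\ref{eq:room}) holds for large $C$. Descend as above. Each step has degree two
and preserves the parity of $q$. The final torus has an odd number of sites. By
Condition A1 or A2, every invariant subspace there has even dimension.
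\end{proof}

\subsection{Examples}
Take a half-integer spin at each site and
\begin{equation}
H=\sum_{x\neq y}\sum_{a,b=1}^3J_{ab}(x-y)\,S^a_xS^b_y ,
\end{equation}
with real couplings of finite range. If the matrices $J$ are diagonal, Condition
A1 holds, with $X$ and $Z$ proportional to $e^{i\pi S^1}$ and $e^{i\pi S^3}$.
Theorem~\ref{thm:three} then applies on all tori in up to three dimensions. This
covers frustrated Heisenberg models, for which even cross-sections are outside
the scope of \cite{H04,NS}. It also covers the XYZ and compass models, which
have no continuous symmetry. For general $J$, as with Dzyaloshinskii-Moriya
interactions, only time reversal remains, and Theorems~\ref{thm:main} and
\ref{thm:even} apply.

Condition B covers magnetization plateaux. For $\nu=1/3$, for instance,
Theorem~\ref{thm:main} applies when every side is divisible by $3$ but not by
$9$, although for $d\geq2$ each cross-section then carries an integer charge.

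The Ising antiferromagnet on a bipartite torus satisfies Condition A1, and the
left side of (\ref{eq:entropy}) tends to $2$ when $\beta/\log N\to\infty$. The
constant $2$ in that inequality therefore cannot be improved.

\subsection{Generalizations and open questions}
Theorem~\ref{thm:three} extends to $d\geq4$ if none of $L_4,\dots,L_d$ is
divisible by $4$. One first descends to odd lengths in those directions, and
Section~\ref{sec:twist} then applies unchanged. We have no result for cubic tori
whose side is a power of two when $d\geq4$, nor for such tori when the only
symmetry is time reversal or a conserved charge.

We do not expect the exponent $1/(2d+2)$ to be optimal. The more important
question is whether $\hg$ can be replaced by the gap. This seems to be tied to
the area law, which has recently been derived from a gap alone in two dimensions
\cite{OAI} and, as far as we know, is open in three.

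\section{Construction of the auxiliary Hamiltonian}\label{sec:aux}

We prove Proposition~\ref{prop:family}. Averaging the local terms in time, so
that they almost annihilate the ground states, is a device of Hastings
\cite{H06} and Kitaev \cite{Kit}. We then take absolute values.

Put $\delta=N^{-\kappa-1}$. We may assume $C_1\geq2$, so that $r\leq N$ implies
$g\geq1/N$. By (\ref{eq:G1}) we have $|\omega|\leq2$ and
$\|(H-N\omega)P\|\leq N\delta$. Hence $E_0,\dots,E_{q-1}$ are within $N\delta$ of
$N\omega$, and by (\ref{eq:G2}) the rest of the spectrum lies at least $g/2$
above them.

Let $f$ be the centered Gaussian probability density of variance $r/g$, and set
\begin{equation}
\widetilde\Phi_x=\int f(t)\,e^{itH}(\Phi_x-\omega)e^{-itH}\,dt .
\end{equation}
Then $\sum_x\widetilde\Phi_x=H-N\omega$, $\|\widetilde\Phi_x\|\leq3$, and
$\|P\widetilde\Phi_xP\|\leq\delta$. If $\psi_i$ is a normalized eigenvector of
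$H$ with $i<q$, then
\begin{equation}
(1-P)\widetilde\Phi_x\psi_i=e^{-r(H-E_i)^2/(2g)}(1-P)\Phi_x\psi_i .
\end{equation}
It follows that $\|(1-P)\widetilde\Phi_xP\|\leq\sqrt N\,e^{-gr/8}$.

Let $k_x=\Pi_x(\widetilde\Phi_x)$, where $\Pi_x$ is the normalized partial trace
over the complement of $B_x(r)$. We use (\ref{eq:lr}) for $|t|\leq r/(2v)$ and
the Gaussian tail bound for the remaining $t$. This gives
$\|k_x-\widetilde\Phi_x\|\leq Ce^{-cgr}$. For $C_1$ large we therefore have
\begin{equation}
\|k_x-\widetilde\Phi_x\|\leq\delta,\qquad\|k_xP\|\leq3\delta .
\end{equation}

Define $h_x=|k_x|/3$. This is a family of range $r$. Each operation in its
construction respects translations and the operators $u_\Lambda$. For
antiunitary $u$ one uses here that $f$ is even. Since
$\|h_xP\|=\|k_xP\|/3$ and $k_x\leq|k_x|$,
\begin{equation}\label{eq:compare}
\|PhP\|\leq N\delta,\qquad H-E_0\leq3h+2N\delta .
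\end{equation}
By the min-max principle and (\ref{eq:G2}), we get $\lambda_k\leq N^{-\kappa}$
for $k<q$, and
\begin{equation}
\lambda_k\geq\frac g6\big(1+\log(k-q+1)\big)\quad\mbox{for }k\geq q .
\end{equation}
Consequently, for $C_1$ large,
\begin{equation}
\sum_{k\geq q}e^{-r\lambda_k}\leq\sum_{i\geq1}(ei)^{-gr/6}\leq2e^{-gr/6}
\leq N^{-\kappa}.
\end{equation}
Finally, if $q=1$, the expectation of $h$ in the ground state of $H$ is at most
$N\delta<\lambda_1$. That state is therefore not orthogonal to the ground state
of $h$. \qed

\section{Descent to a quotient torus}\label{sec:descent}

\subsection{Sweeps}
For a family of range $r$, put
\begin{equation}
\chi=(4r+1)^d,\qquad\tau=\frac1{500\chi}\, .
\end{equation}
We call $G_x=e^{-\tau h_x}$ the \emph{gate} at $x$, and we regard it as acting
on the whole ball $B_x(r)$. A \emph{sweep} is a product of gates, in any order,
in which each site $x$ occurs exactly twice. We need two facts, both proved in
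Section~\ref{sec:tools}. First, every sweep $S$ satisfies
\begin{equation}\label{eq:sandwich}
e^{-8\tau h}\leq S^*S\leq e^{-2\tau h}.
\end{equation}
Second, if the family is $(q,\beta,\epsilon)$-isolated and $W$ is a product of
$w\geq\beta/\tau$ sweeps, then in trace norm
\begin{equation}\label{eq:tracenorm}
\|W-P_h\|_1\leq(1+3qwN)\sqrt\epsilon .
\end{equation}

Each ball $B_x(r)$ meets $B_y(r)$ for at most $\chi-1$ sites $y\neq x$. We can
therefore color the sites with $\chi$ colors so that balls of the same color are
disjoint. Let the \emph{layer} $G^{(c)}$ be the product of the gates of color
$c$, and define
\begin{equation}\label{eq:K}
K=G^{(1)}\cdots G^{(\chi)}G^{(\chi)}\cdots G^{(1)} .
\end{equation}
This is a sweep, and $0\leq K\leq1$. By (\ref{eq:sandwich}), its eigenvalues
$\mu_0\geq\mu_1\geq\cdots$ satisfy
\begin{equation}\label{eq:eigs}
e^{-4\tau\lambda_k}\leq\mu_k\leq e^{-\tau\lambda_k}.
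\end{equation}

\subsection{The trace identity}
We use the notation introduced before Theorem~\ref{thm:descent}. The operator
$T$ moves the tensor factor at $y$ to $y+m\ev_j$. Let $K'$ be the sweep
(\ref{eq:K}) of the quotient family.

\begin{lem}\label{lem:identity}
Let $w\geq1$ be an integer with $m>4\chi wr$. There is a product $W$ of $w$
sweeps on $\Lambda$ such that
\begin{equation}\label{eq:identity}
\Tr_{\Lambda'}(K')^{pw}=\Tr_\Lambda TW .
\end{equation}
Moreover, for each $y\in\Lambda$ there is a product $W'$ of $pw$ sweeps on
$\Lambda'$ such that, for all operators $O$ on $\hs$,
\begin{equation}\label{eq:insertion}
\Tr_{\Lambda'}O_{\pi y}W'=\Tr_\Lambda TO_yW .
\end{equation}
\end{lem}

\begin{proof}
Put $s=2\chi w$. The operator $(K')^{pw}$ consists of $ps$ layers, which we
label by $t\in\Z/ps\Z$ in the order in which they act. An \emph{event} is a pair
$(x',t)$ such that the gate at $x'\in\Lambda'$ belongs to layer $t$. For a lift
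$x\in\Lambda$ of $x'$, define the slanted time
\begin{equation}
\theta(x,t)=t-\frac sm\,x_j\ \in\ \R/ps\Z .
\end{equation}
It is well defined because $x_j\in\Z/pm\Z$, and it satisfies
\begin{equation}\label{eq:shift}
\theta(x+m\ev_j,t)=\theta(x,t)-s .
\end{equation}
Hence each event has exactly one lift with $\theta\in[0,s)$. Let $W$ be the
product of the gates $G_x$ of these selected lifts, acting in the order of
increasing $\theta$, with ties broken arbitrarily.

For fixed $x$, the $t$ for which $(\pi x,t)$ is an event form two residue
classes modulo $2\chi$. Each window $2\chi i\leq\theta<2\chi(i+1)$, with
$0\leq i<w$, thus contains the gate $G_x$ exactly twice. So $W$ is a product of
$w$ sweeps.

Expand both sides of (\ref{eq:identity}) in a product basis. Each side becomes
a contraction of tensors, with one tensor for each event. The tensors are the
same on the two sides, since $\pi$ identifies $G_x$ with the gate at $\pi x$. On
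the left, the indices belonging to a site $y'\in\Lambda'$ are contracted along
one closed wire. This wire visits the events with $y'\in B_{x'}(r)$ in the
cyclic order of their times $t$, and these times are distinct.

On the right, $T$ identifies the outgoing index at each site with the incoming
index at its translate by $m\ev_j$. Fix a lift $y$ of $y'$. The wires of
$y,y+m\ev_j,\dots,y+(p-1)m\ev_j$ are then joined, in this order, into one closed
wire. It remains to check that this wire visits the same events in the same
cyclic order.

For an event with $y'\in B_{x'}(r)$, let $x$ be the unique lift of $x'$ with
$y\in B_x(r)$, and represent $\theta(x,t)$ by a number $\vartheta\in[0,ps)$. If
$is\leq\vartheta<(i+1)s$, then by (\ref{eq:shift}) the selected lift is
$x+im\ev_j$. It acts on the wire of $y+im\ev_j$ at slanted time $\vartheta-is$.
The closed wire therefore visits the events in the order of increasing
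$\vartheta$. But
\begin{equation}
\vartheta\equiv t-\frac sm\,y_j+\xi\pmod{ps},\qquad
|\xi|\leq\frac{sr}m<\frac12 ,
\end{equation}
and the term $sy_j/m$ is the same for all these events. A common rotation and
displacements smaller than $1/2$ do not change the cyclic order of distinct
integers. This proves (\ref{eq:identity}).

On the right side of (\ref{eq:insertion}), the operator $O$ sits on the closed
wire of $\pi y$, between two consecutive events. The same contraction results
from inserting $O_{\pi y}$ into $(K')^{pw}$ just after the layer of the first of
these events. By cyclicity of the trace we obtain (\ref{eq:insertion}), where
$W'$ is a cyclic rotation of the $ps$ layers. Any $2\chi$ cyclically consecutive
layers form a sweep, so $W'$ is a product of $pw$ sweeps.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:descent}}
Let $w=\lceil\beta/\tau\rceil$, so that $1\leq\beta\leq\tau w\leq2\beta$. By
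(\ref{eq:size}) we have $m>16\chi wr$. Thus Lemma~\ref{lem:identity} applies
with $w$, $2w$, and $4w$. We also have $pw\leq N$ and $N\geq10^5$. Put
\begin{equation}
z=\Tr TP_h,\qquad\eta=13N^3\sqrt\epsilon,\qquad A=(K')^{pw}.
\end{equation}
By (\ref{eq:identity}) and (\ref{eq:tracenorm}),
\begin{equation}
|\Tr A-z|\leq\eta,\qquad|\Tr A^2-z|\leq\eta .
\end{equation}
The eigenvalues $a_0\geq a_1\geq\cdots$ of $A$ lie in $[0,1]$, and so
\begin{equation}
\sum_k\min(a_k,1-a_k)\leq2\sum_ka_k(1-a_k)\leq4\eta .
\end{equation}
Let $q'$ be the number of $a_k$ that exceed $1/2$. Then $|q'-z|\leq5\eta$. This
proves (\ref{eq:qprime}), and also $q'\leq q$.

Set $\beta'=4\tau pw$, and note that $1\leq\beta'\leq\min(8p\beta,N)$. By
(\ref{eq:eigs}), the eigenvalues $\lambda'_k$ of $h'$ satisfy
\begin{equation}
\sum_{k\geq q'}e^{-\beta'\lambda'_k}\leq\sum_{k\geq q'}a_k\leq4\eta ,
\end{equation}
while for $k<q'$,
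\begin{equation}
\lambda'_k\leq\tau pw\lambda'_k\leq-\log a_k\leq2(1-a_k)\leq8\eta .
\end{equation}
Hence $h'$ is $(q',\beta',8\eta)$-isolated, and
$8\eta\leq N^4\sqrt\epsilon\leq\epsilon'\leq N^{-10}$.

Recall that $T$ commutes with $P_h$. If $p=2$, then $T^2=1$, so $z$ is a sum of
$q$ signs. Therefore $q'=z\equiv q\pmod 2$. If $q=1$, then $T\Omega=z\Omega$
with $|z|=1$. This forces $q'=1$ and $|z-1|\leq5\eta$.

In the latter case, use (\ref{eq:insertion}) with $4w$ in place of $w$. Its
right side is within $\eta\|O\|$ of $z\langle\Omega,O_y\Omega\rangle$. On its
left side, $W'$ is a product of $4pw=\beta'/\tau$ sweeps, so
(\ref{eq:tracenorm}) applies on $\Lambda'$. The left side of (\ref{eq:obs}) is
therefore at most
\begin{equation}
\big(6\eta+13N^2\sqrt{8\eta}\,\big)\|O\|\leq N^5\epsilon^{1/4}\|O\| .
\end{equation}
This completes the proof. \qed

\section{Arbitrary side lengths}\label{sec:twist}

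If a side is a power of two, it has no large odd divisor to descend to. To prove
Theorem~\ref{thm:three} we halve the even transverse directions and twist them
by the symmetry. This leaves a projective representation on each cross-section,
and an argument in the remaining direction gives the contradiction. That twisted
translations obey a projective algebra was observed in \cite{HKH,YO2}.

We write $\rho_S$ for the reduced density matrix of a unit vector $\Omega$ on a
set $S$.

\subsection{Factorization of the ground state}
The following lemma is a finite-volume form of the principle that nuclearity
implies the split property \cite{BW}.

\begin{lem}\label{lem:split}
Let $\Omega$ be the ground state of a $(1,\beta,\epsilon)$-isolated family of
range $r$. Put $w=\lceil\beta/\tau\rceil$ and $\ell=4\chi wr$. If the distance
between $S$ and $S'$ exceeds $\ell$, then
\begin{equation}
\|\rho_{S\cup S'}-\rho_S\otimes\rho_{S'}\|_1\leq(1+4wN)\sqrt\epsilon .
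\end{equation}
\end{lem}

\begin{proof}
Consider the $2\chi w$ layers of $K^w$, from the last to the first. Mark a gate
if its ball meets $S$ or meets the ball of a marked gate in a later layer. A
marked gate commutes with all earlier unmarked gates. Hence $K^w=K_1K_2$, where
$K_2$ collects the marked gates and $K_1$ the others. The operator $K_1$ acts
trivially on $S$. The operator $K_2$ is supported within distance $\ell$ of $S$,
so it acts trivially on $S'$.

Let $O=\sum_iO_iO'_i$, with $O_i$ supported in $S$, $O'_i$ supported in $S'$,
and $\|O\|\leq1$. Define a linear functional by
$\varphi(M)=\sum_i\langle\Omega,O_iMO'_i\Omega\rangle$. On rank-one operators,
\begin{equation}
\varphi\big(|\psi\rangle\langle\psi'|\big)
=\Big\langle\Omega\otimes\psi',\Big(\sum_iO_i\otimes O'_i\Big)\,
\psi\otimes\Omega\Big\rangle .
\end{equation}
The operator in parentheses acts on two copies of the system and has the same
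norm as $O$. Therefore $|\varphi(M)|\leq\|M\|_1$ for all $M$. Now
\begin{equation}
\varphi(P_h)=\Tr(\rho_S\otimes\rho_{S'})O,\qquad
\varphi(K^w)=\langle\Omega,K_1OK_2\Omega\rangle .
\end{equation}
By (\ref{eq:absorb}), the last expression is within $wN\sqrt\epsilon$ of
$\langle\Omega,O\Omega\rangle$. The claim follows from (\ref{eq:tracenorm}).
\end{proof}

\subsection{An obstruction on a ring}
The next lemma is a finite and approximate counterpart of the index argument of
\cite{OT,OTT}.

\begin{lem}\label{lem:ring}
There is an absolute constant $\delta_0>0$ with the following property. Consider
a ring of at least $100\ell$ identical finite-dimensional sites, where
$\ell\geq1$ is an integer. Let $a$ and $b$ be one-site unitaries with $ab=-ba$.
Let the unit vector $\Omega$ be an eigenvector of the translation, of
$\bigotimes a$, and of $\bigotimes b$. Then there are sets $S,S'$ at distance
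greater than $\ell$ with
$\|\rho_{S\cup S'}-\rho_S\otimes\rho_{S'}\|_1>\delta_0$.
\end{lem}

\begin{proof}
Suppose that all these trace norms are at most $\delta$. We write $\approx$ for
equality up to an error that tends to zero with $\delta$, uniformly in
everything else. Errors are measured in norm for vectors and in trace norm for
density matrices.

Let $I=[0,50\ell]$ and $J=[25\ell,75\ell]$. Write $\partial_kI$ and
$\partial_kJ$ for the sets of sites within distance $k\ell$ of the respective
endpoints. The complement of $\partial_1I$ has one component inside $I$ and one
outside. On this complement the state $\Omega$ is approximately the product of
its restrictions to the two components. Each restriction is invariant under
conjugation by $a$ at all of its sites. So $a_I\Omega$ and $\Omega$ have
approximately the same reduced state there. By Uhlmann's theorem
(Section~\ref{sec:standard}), and by the same argument for $J$,
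\begin{equation}
a_I\Omega\approx u\Omega,\qquad b_J\Omega\approx v\Omega ,
\end{equation}
with unitaries $u$ on $\partial_1I$ and $v$ on $\partial_1J$. These two
unitaries commute. Put $u'=b_J^*ub_J$ and $v'=a_I^*va_I$. Then
\begin{align*}
\langle uv\Omega,a_Ib_J\Omega\rangle&\approx
\langle va_I\Omega,a_Iv\Omega\rangle=\langle v'\Omega,v\Omega\rangle ,\\
\langle uv\Omega,b_Ja_I\Omega\rangle&\approx
\langle ub_J\Omega,b_Ju\Omega\rangle=\langle u'\Omega,u\Omega\rangle ,
\end{align*}
and hence
\begin{equation}\label{eq:sign}
\langle v'\Omega,v\Omega\rangle\approx
(-1)^{|I\cap J|}\langle u'\Omega,u\Omega\rangle .
\end{equation}

Repeat the argument with $I$ and $u$ translated by one site, keeping $J$ and
$v$. The operator $v'$ is unchanged, because $I\cap\partial_1J$ is unchanged.
The operator $u'$ is replaced by its translate, because $J$ still contains one
component of $\partial_1I$ and misses the other. Both inner products in
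(\ref{eq:sign}) are thus the same as before, whereas the sign is reversed. We
conclude that
\begin{equation}\label{eq:zero}
\langle v'\Omega,v\Omega\rangle\approx0 .
\end{equation}

On the other hand, $v'\Omega\approx a_I^*vu\Omega\approx a_I^*ub_J\Omega$.
Consider the reduced state of this vector on $\partial_3J$. The unitary $u$ is
supported elsewhere and does not affect it. The reduced state of $b_J\Omega$ is
approximately the product of its restrictions to the two components of
$\partial_3J$. Each restriction is invariant under $a$, since $b_J\Omega$ is an
eigenvector of $\bigotimes a$. Finally, $a_I$ acts on the whole of one component
and not at all on the other. Therefore $v'\Omega$ and
$v\Omega\approx b_J\Omega$ have approximately the same reduced state on
$\partial_3J$.

The unitary $V=v^*v'$ is supported in $\partial_1J$, and it follows that
$V\Omega$ and $\Omega$ have approximately the same reduced state on
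$\partial_3J$. Uhlmann's theorem gives a unitary $U$ on the complement of
$\partial_3J$ with $V\Omega\approx U\Omega$. The supports of $U$ and $V$ are
more than $\ell$ apart, so
\begin{equation}
1\approx\langle\Omega,U^*V\Omega\rangle\approx
\langle\Omega,U^*\Omega\rangle\langle\Omega,V\Omega\rangle .
\end{equation}
By (\ref{eq:zero}) the right side is approximately zero. This is impossible for
small $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}
Suppose that (\ref{eq:three}) fails. As in the proof of Theorem~\ref{thm:main},
we obtain a $(1,r,N^{-\kappa})$-isolated family of range $r$. By taking $C$
large we can make $L/r^{2d+2}$ as large as we wish. The translations $T_j$ by
$\ev_j$ are symmetries of this family, and so are $X_\Lambda$ and $Z_\Lambda$.
If $d<3$, we treat the missing directions as having length one, without changing
the meaning of $L$ or $\chi$.

For $j=2,3$, let $S_j=\{x:0\leq x_j<L_j/2\}$ if $L_j$ is even, and let
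$S_j=\emptyset$ otherwise. Conjugate the family by $F=X_{S_2}Z_{S_3}$. This
changes neither its range nor its spectrum, and $T_1$, $X_\Lambda$, and
$Z_\Lambda$ remain symmetries. If $L_2$ is even, then
\begin{equation}
FX_\Lambda T_2^{L_2/2}F^*=\pm T_2^{L_2/2},\qquad
FT_2F^*=\pm X_{\{x_2\in\{0,L_2/2\}\}}\,T_2 ,
\end{equation}
so the operators on the right are symmetries of the new family. If $L_3$ is
even, the same holds in direction $3$ with $Z$ in place of $X$.

We may therefore apply Theorem~\ref{thm:descent} with $p=2$ in each of the
directions $2$ and $3$ that has even length. The result is a
$(1,\beta,N^{-63})$-isolated family, with $\beta\leq256r$, on a torus
$\Lambda'$. Its symmetries include $T_1$ and the two operators
\begin{equation}
A=\begin{cases}X_{\{x_2=0\}}T_2&L_2\mbox{ even},\\
X_{\Lambda'}&L_2\mbox{ odd},\end{cases}
\qquad
B=\begin{cases}Z_{\{x_3=0\}}T_3&L_3\mbox{ even},\\
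Z_{\Lambda'}&L_3\mbox{ odd}.\end{cases}
\end{equation}

Regard $\Lambda'$ as a ring of $L_1$ cross-sections. Then $A=\bigotimes a$ and
$B=\bigotimes b$, where $a$ and $b$ act on one cross-section. The translation in
$a$, if present, commutes with both factors of $b$, and vice versa. In each of
the four cases, the number of sites of a cross-section that carry both an $X$
from $a$ and a $Z$ from $b$ is odd: it is $1$, $L_2$, $L_3$, or $L_2L_3$. Hence
$ab=-ba$.

The ground state on $\Lambda'$ is non-degenerate, so it is an eigenvector of
$T_1$, $A$, and $B$. In Lemma~\ref{lem:split} we have $\ell\leq C_3r^{2d+2}$.
For large $C$ it follows that $L_1\geq100\ell$, that $w\leq N$, and that the
error in that lemma is at most $5N^{-29}<\delta_0$. This contradicts
Lemma~\ref{lem:ring}. \qed

\section{Auxiliary results}\label{sec:tools}

\subsection{Three standard facts}\label{sec:standard}
The Lieb-Robinson bound \cite{LR}, in the form of \cite[Theorem 5.1]{NS}, gives
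constants $C$ and $v$, depending only on $d$ and $R$, such that
$\|[e^{itH}\Phi_xe^{-itH},U]\|\leq C\|U\|e^{v|t|-r}$ for every $U$ supported
outside $B_x(r)$. Averaging over all such unitaries $U$ yields
\begin{equation}\label{eq:lr}
\big\|e^{itH}\Phi_xe^{-itH}-\Pi_x\big(e^{itH}\Phi_xe^{-itH}\big)\big\|
\leq Ce^{v|t|-r}.
\end{equation}

We use Uhlmann's theorem \cite{Uhl} in the following form. If two unit vectors
have reduced density matrices on a set $S$ that differ by at most $\eta$ in
trace norm, then a unitary on the complement of $S$ maps the first to within
$\sqrt\eta$ of the second.

Finally, in a graph of maximal degree at most $D$, a given vertex lies in at
most $(eD)^s$ connected sets with $s+1$ vertices \cite[Lemma 2.1]{BCKL}.

\subsection{Products of gates in arbitrary order}
The detectability lemma \cite{AALV,AAV} bounds the norm of a product of local
projections on the excited states. The next lemma is of the same nature, but it
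gives exponential decay in the energy, and it does so from both sides. This is
what a trace estimate requires. Note that $t$ does not have to shrink with the
number of terms.

\begin{lem}\label{lem:sandwich}
Let $0\leq k_i\leq1$, for $i=1,\dots,n$, be operators supported in sets each of
which meets at most $D\geq1$ of the others. Put $k=\sum_ik_i$ and
$M(t)=e^{-tk_n}\cdots e^{-tk_1}$. Then, for $0\leq t\leq1/(250D)$,
\begin{equation}
e^{-4tk}\leq M(t)^*M(t)\leq e^{-tk}.
\end{equation}
\end{lem}

\begin{proof}
For each $i$, let $V_i$ be a product of factors $e^{\pm tk_j}$ with distinct
indices $j$. We claim that, for every vector $\psi$,
\begin{equation}\label{eq:form}
\Big|\Big\langle\psi,\Big(\sum_iV_ik_iV_i^{-1}-k\Big)\psi\Big\rangle\Big|
\leq\frac13\langle\psi,k\psi\rangle .
\end{equation}

Write conjugation by $e^{\pm tk_j}$ as ${\rm id}+\Delta_j$, where
\begin{equation}
\Delta_j(O)=a_jO+Ob_j+a_jOb_j,\qquad
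a_j=e^{\pm tk_j}-1,\quad b_j=e^{\mp tk_j}-1 .
\end{equation}
Both $a_j$ and $b_j$ have the form $k_j^{1/2}Bk_j^{1/2}$ with $\|B\|\leq2t$.
Expanding, we get $V_ik_iV_i^{-1}=\sum_S\Delta_S(k_i)$. Here $S$ runs over the
subsets of the indices that occur in $V_i$, and $\Delta_S$ is the ordered
composition of the $\Delta_j$ with $j\in S$.

The map $\Delta_j$ annihilates operators supported away from the support of
$k_j$. Hence $\Delta_S(k_i)=0$ unless $Y=S\cup\{i\}$ is connected in the graph
of overlapping supports. The terms with $Y=\{i\}$ add up to $k_i$, since
$\Delta_i(k_i)=0$. Any other $\Delta_S(k_i)$ is a sum of $3^{|S|}$ monomials.
Each of them has the form $k_j^{1/2}Bk_{j'}^{1/2}$, with $j,j'\in Y$ and
$\|B\|\leq(2t)^{|S|}$. Therefore
\begin{equation}
|\langle\psi,\Delta_S(k_i)\psi\rangle|
\leq(6t)^{|Y|-1}\sum_{j\in Y}\langle\psi,k_j\psi\rangle .
\end{equation}
A set $Y$ with $s+1$ elements arises from at most $2(s+1)$ pairs $(i,S)$. By the
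count of connected sets, the left side of (\ref{eq:form}) is at most
\begin{equation}
2\sum_{s\geq1}(s+1)(6eDt)^s\,\langle\psi,k\psi\rangle
\leq2\big[(1-6e/250)^{-2}-1\big]\langle\psi,k\psi\rangle .
\end{equation}
The coefficient is less than $0.29$, which proves (\ref{eq:form}).

Let $F(t)=M(t)e^{tk/2}$. Then
\begin{equation}
F'=\big(M'M^{-1}+\tfrac12MkM^{-1}\big)F .
\end{equation}
Both $-M'M^{-1}$ and $MkM^{-1}$ are sums of the type in (\ref{eq:form}). The
real part of the operator in parentheses is thus at most
$-\frac23k+\frac12\cdot\frac43k=0$. Hence $\|F(t)\|\leq1$, and $F^*F\leq1$ is
the upper bound.

For the lower bound, let
$\widetilde M=(M^*)^{-1}=e^{tk_n}\cdots e^{tk_1}$ and
$\widetilde F=\widetilde Me^{-2tk}$. Then
\begin{equation}
\widetilde F'=\big(\widetilde M'\widetilde M^{-1}
-2\widetilde Mk\widetilde M^{-1}\big)\widetilde F ,
\end{equation}
and the real part of the operator in parentheses is at most
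$\frac43k-2\cdot\frac23k=0$. Hence $\widetilde F\widetilde F^*\leq1$, which says
that $e^{-4tk}\leq M^*M$.
\end{proof}

Inequality (\ref{eq:sandwich}) is the case in which each $h_x$ is listed twice,
so that $k=2h$, $D=2\chi$, and $t=\tau$.

\subsection{The trace norm estimate}
It remains to prove (\ref{eq:tracenorm}). Write $P=P_h$ and $P^\perp=1-P$. Since
$Ph_x^2P\leq PhP\leq\epsilon$, we have $\|(G_x-1)P\|\leq\tau\sqrt\epsilon$. The
gates are self-adjoint contractions, so any product $V$ of $n$ gates satisfies
\begin{equation}\label{eq:absorb}
\|(V-1)P\|\leq n\tau\sqrt\epsilon,\qquad\|P(V-1)\|\leq n\tau\sqrt\epsilon .
\end{equation}

Let $W=S_w\cdots S_1$ be a product of $w\geq\beta/\tau$ sweeps. It contains at
most $2wN$ gates, so for $V=W$ both norms in (\ref{eq:absorb}) are at most
$\eta=wN\sqrt\epsilon$. By H\"older's inequality for Schatten norms,
(\ref{eq:sandwich}), and the min-max principle,
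\begin{equation}
\|W\|_1\leq\prod_{i=1}^w\big(\Tr(S_i^*S_i)^{w/2}\big)^{1/w}
\leq\Tr e^{-w\tau h}\leq q+\epsilon .
\end{equation}
Discarding the off-diagonal blocks does not increase the trace norm. Therefore
\begin{equation}
\|P^\perp WP^\perp\|_1\leq\|W\|_1-\|PWP\|_1\leq q+\epsilon-q(1-\eta)
=\epsilon+q\eta .
\end{equation}
In the decomposition
\begin{equation}
W-P=(W-1)P+P(W-1)P^\perp+P^\perp WP^\perp ,
\end{equation}
each of the first two terms has rank at most $q$ and norm at most $\eta$. Hence
$\|W-P\|_1\leq\epsilon+3q\eta$, which implies (\ref{eq:tracenorm}). \qed

\begin{thebibliography}{99}

\bibitem{AL}
I.~Affleck and E.H.~Lieb, \emph{A proof of part of Haldane's conjecture on spin
chains}, Lett. Math. Phys. \textbf{12} (1986), 57--69.

\bibitem{AALV}
D.~Aharonov, I.~Arad, Z.~Landau, and U.~Vazirani, \emph{The detectability lemma
and quantum gap amplification}, Proc. 41st ACM STOC (2009), 417--426.

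\bibitem{AAV}
A.~Anshu, I.~Arad, and T.~Vidick, \emph{Simple proof of the detectability lemma
and spectral gap amplification}, Phys. Rev. B \textbf{93} (2016), 205142.

\bibitem{BBDF}
S.~Bachmann, A.~Bols, W.~De Roeck, and M.~Fraas, \emph{A many-body index for
quantum charge transport}, Commun. Math. Phys. \textbf{375} (2020), 1249--1272.

\bibitem{BCKL}
C.~Borgs, J.~Chayes, J.~Kahn, and L.~Lov\'asz, \emph{Left and right convergence
of graphs with bounded degree}, Random Structures Algorithms \textbf{42} (2013),
1--28.

\bibitem{BW}
D.~Buchholz and E.H.~Wichmann, \emph{Causal independence and the energy-level
density of states in local quantum field theory}, Commun. Math. Phys.
\textbf{106} (1986), 321--344.

\bibitem{CS}
M.~Cheng and N.~Seiberg, \emph{Lieb-Schultz-Mattis, Luttinger, and 't Hooft --
anomaly matching in lattice systems}, SciPost Phys. \textbf{15} (2023), 051,
arXiv:2211.12543.

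\bibitem{H04}
M.B.~Hastings, \emph{Lieb-Schultz-Mattis in higher dimensions}, Phys. Rev. B
\textbf{69} (2004), 104431, arXiv:cond-mat/0305505.

\bibitem{H06}
M.B.~Hastings, \emph{Solving gapped Hamiltonians locally}, Phys. Rev. B
\textbf{73} (2006), 085115.

\bibitem{H07}
M.B.~Hastings, \emph{Entropy and entanglement in quantum ground states}, Phys.
Rev. B \textbf{76} (2007), 035114, arXiv:cond-mat/0701055.

\bibitem{HKH}
T.~Hirano, H.~Katsura, and Y.~Hatsugai, \emph{Degeneracy and consistency
condition for Berry phases: gap closing under a local gauge twist}, Phys. Rev. B
\textbf{78} (2008), 054431.

\bibitem{Kit}
A.~Kitaev, \emph{Anyons in an exactly solved model and beyond}, Ann. Phys.
\textbf{321} (2006), 2--111.

\bibitem{LR}
E.H.~Lieb and D.W.~Robinson, \emph{The finite group velocity of quantum spin
systems}, Commun. Math. Phys. \textbf{28} (1972), 251--257.

\bibitem{LSM}
E.~Lieb, T.~Schultz, and D.~Mattis, \emph{Two soluble models of an
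antiferromagnetic chain}, Ann. Phys. \textbf{16} (1961), 407--466.

\bibitem{NS}
B.~Nachtergaele and R.~Sims, \emph{A multi-dimensional Lieb-Schultz-Mattis
theorem}, Commun. Math. Phys. \textbf{276} (2007), 437--472,
arXiv:math-ph/0608046.

\bibitem{OTT}
Y.~Ogata, Y.~Tachikawa, and H.~Tasaki, \emph{General Lieb-Schultz-Mattis type
theorems for quantum spin chains}, Commun. Math. Phys. \textbf{385} (2021),
79--99, arXiv:2004.06458.

\bibitem{OT}
Y.~Ogata and H.~Tasaki, \emph{Lieb-Schultz-Mattis type theorems for quantum spin
chains without continuous symmetry}, Commun. Math. Phys. \textbf{372} (2019),
951--962, arXiv:1808.08740.

\bibitem{OAI}
OpenAI, \emph{A two-dimensional area law from a global spectral gap}, preprint
(2026), github.com/openai/math.

\bibitem{Osh}
M.~Oshikawa, \emph{Commensurability, excitation gap, and topology in quantum
many-particle systems on a periodic lattice}, Phys. Rev. Lett. \textbf{84}
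(2000), 1535--1538.

\bibitem{Tas}
H.~Tasaki, \emph{The Lieb-Schultz-Mattis theorem: a topological point of view},
arXiv:2202.06243.

\bibitem{Uhl}
A.~Uhlmann, \emph{The ``transition probability'' in the state space of a
$*$-algebra}, Rep. Math. Phys. \textbf{9} (1976), 273--279.

\bibitem{WCF}
H.~Watanabe, M.~Cheng, and Y.~Fuji, \emph{Ground state degeneracy on torus in a
family of $\Z_N$ toric code}, J. Math. Phys. \textbf{64} (2023), 051901.

\bibitem{WPVZ}
H.~Watanabe, H.C.~Po, A.~Vishwanath, and M.~Zaletel, \emph{Filling constraints
for spin-orbit coupled insulators in symmorphic and nonsymmorphic crystals},
Proc. Natl. Acad. Sci. USA \textbf{112} (2015), 14551--14556.

\bibitem{YO1}
Y.~Yao and M.~Oshikawa, \emph{Generalized boundary condition applied to
Lieb-Schultz-Mattis-type ingappabilities and many-body Chern numbers}, Phys.
Rev. X \textbf{10} (2020), 031008, arXiv:1906.11662.

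\bibitem{YO2}
Y.~Yao and M.~Oshikawa, \emph{Twisted boundary condition and
Lieb-Schultz-Mattis ingappability for discrete symmetries}, Phys. Rev. Lett.
\textbf{126} (2021), 217201, arXiv:2010.09244.

\end{thebibliography}
\end{document}
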